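\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ex}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}

\title{On the calibrability of convex bodies}
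\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which convex bodies in $\R^n$ are calibrable, that is, are their own Cheeger sets, for the perimeter defined by an arbitrary Wulff shape. The answer is a family of inequalities between mixed area measures of the projections of the body and of the Wulff shape. No smoothness or symmetry is assumed. For a polytope the criterion is finite, with one inequality for each face. This makes the criterion for crystalline perimeters explicit in every dimension. It extends the theorems of Giusti and Bellettini--Novaga--Paolini in the plane and of Alter--Caselles--Chambolle for the Euclidean perimeter. As an application, we describe the maximal Cheeger set of any convex body.
\end{abstract}

\maketitle
\tableofcontents

%==============Section 1==========================
\section{Introduction}
Let $n\geq 2$. A \emph{convex body} is a compact convex subset $K\subset\R^n$ with nonempty interior. We write $h_K$ for its support function and $|K|$ for its volume. Fix a convex body $L$, the \emph{Wulff shape}. For a bounded set $A$ of finite perimeter, with reduced boundary $\p^*A$ and outer normal $\nu$, and for $\la>0$, set
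\[
P_L(A):=\int_{\p^*A}h_L(\nu)\,d\cH^{n-1},\qquad \cF_\la(A):=P_L(A)-\la|A|.
\]
For other measurable sets we put $P_L=+\infty$. Translating $L$ does not change $P_L$, so we assume that $0$ is an interior point of $L$.

We call a bounded set $A$ of finite perimeter \emph{$\la$-minimizing} if $\cF_\la(A)\leq\cF_\la(A')$ for all measurable $A'\subset A$. A convex body $K$ is \emph{calibrable} if it is $\la_K$-minimizing, where
\[
\la_K:=\frac{P_L(K)}{|K|}.
\]
Equivalently, $K$ minimizes the ratio $P_L(A)/|A|$ among its own subsets.

\subsection{Background and motivation}
Calibrable sets occur in several problems. They are the sets whose characteristic functions keep their shape under the total variation flow \cite{BCN02}. They govern the existence of capillary surfaces in zero gravity \cite{Giu78}. In crystalline mean curvature flow, they are the facets that move without breaking or bending \cite{BNP01}. The definition involves all subsets of $K$, and the problem is to replace it with a condition that can be read off from $K$ and $L$.

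In the plane this is understood. Giusti \cite{Giu78} showed that, for the Euclidean perimeter, a convex domain is calibrable exactly when its curvature is at most $\la_K$. Bellettini--Novaga--Paolini \cite{BNP01} obtained the anisotropic version. In higher dimensions, Alter--Caselles--Chambolle \cite{ACC05} settled the Euclidean case. There the condition is that $\p K$ is $C^{1,1}$ and that the sum of its principal curvatures is at most $\la_K$ almost everywhere.

Caselles--Chambolle--Moll--Novaga \cite{CCMN08} extended this theorem to arbitrary norms, for bodies satisfying an interior Wulff shape condition, with the anisotropic mean curvature in place of the usual one. If the norm is smooth and elliptic, this curvature is given by a local formula. In general it is nonlocal, and is defined through a further minimization problem over Cahn--Hoffman vector fields. So for $n\geq3$ and nonsmooth $L$, the criterion trades one variational problem for another. To our knowledge, no explicit criterion has been available in this generality.

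\subsection{Main results}
Let $S(K_1,\ldots,K_{n-1})$ be the mixed area measure on $\S^{n-1}$, and let $K[j]$ stand for $j$ copies of $K$. We consider the signed measure
\[
\Phi_\la(K):=\la\,S(K[n-1])-(n-1)\,S(K[n-2],L).
\]
If $E\subset\R^n$ is a linear subspace of dimension $p+1\geq2$, we form the same measure inside $E$ from the orthogonal projections $K|E$ and $L|E$:
\[
\Phi^E_\la(K):=\la\,S^E\big((K|E)[p]\big)-p\,S^E\big((K|E)[p-1],L|E\big).
\]

\begin{dfn}
A convex body $K$ is \emph{$\la$-admissible} if $\Phi_\la^E(K)\geq0$ for every linear subspace $E\subset\R^n$ with $2\leq\dim E\leq n$.
\end{dfn}

Our main result is the following.

\begin{thm}\label{main}
Let $K,L\subset\R^n$ be arbitrary convex bodies and $\la>0$. Then $K$ is $\la$-minimizing if and only if $\la\geq\la_K$ and $K$ is $\la$-admissible. In particular, $K$ is calibrable if and only if it is $\la_K$-admissible.
\end{thm}

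\begin{rk}
Suppose that $L$ is the unit ball and that $\p K$ is smooth with principal curvatures $\kappa_i>0$. Then $\Phi_\la(K)\geq0$ reads $\kappa_1+\cdots+\kappa_{n-1}\leq\la$, and it implies the inequalities for the projections. For nonsmooth $L$ the projections give further conditions, as Example \ref{roof} shows.
\end{rk}

For $n\geq3$ the measure $\Phi_\la(K)$ is not affine in $K$. The main step of the proof is that admissibility is nevertheless a convex condition.

\begin{thm}\label{convex}
If $K_0$ and $K_1$ are $\la$-admissible, then so is $(1-t)K_0+tK_1$ for all $t\in[0,1]$.
\end{thm}

Next let $K$ be a polytope. We say that $L$ is \emph{compatible} with $K$ if $h_L$ is linear on each normal cone of $K$. In this case $L$ is a polytope, and each face $G$ of $K$ determines a face $L_G$ of $L$. It is the face in any direction from the relative interior of the normal cone of $G$, with $L_K:=L$. A translate of $L_G$ lies in the affine hull of $G$. If $p=\dim G\geq1$, we define the \emph{slope}
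\[
\mu(G):=\frac{d}{ds}\Big|_{s=0^+}\log\vol_p(G+sL_G).
\]
Thus $\mu(K)=\la_K$, and the slope of an edge is a ratio of two lengths.

\begin{thm}\label{polytope}
An $n$-dimensional polytope $K$ is $\la$-minimizing if and only if $L$ is compatible with $K$ and $\mu(G)\leq\la$ for every face $G$ of positive dimension, including $G=K$. In particular, $K$ is calibrable if and only if $L$ is compatible with $K$ and $\mu(G)\leq\mu(K)$ for all such faces.
\end{thm}

Finally, let $c_L(K):=\inf P_L(A)/|A|$ be the Cheeger constant, where $A\subset K$ ranges over sets of positive measure. The next statement extends to all dimensions the description of planar Cheeger sets as unions of discs of a fixed radius \cite{KL06}.

\begin{cor}\label{cheeger}
Let $K$ be a convex body. Then $c_L(K)$ is the least $\la$ for which $K$ contains a $\la$-admissible body $C$ with $\la_C\leq\la$. For each $\la\geq c_L(K)$ there is a largest such body, and it is the maximal minimizer of $\cF_\la$ among subsets of $K$.
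\end{cor}

\subsection{Relation to the $J$-equation}
Two Delzant polytopes $K,L$ with the same normal fan define K\"ahler classes $\beta,\alpha$ on a toric manifold. If $Y$ is the $p$-dimensional subvariety attached to a face $G$, then
\[
\mu(G)=\frac{p\,\alpha\cdot\beta^{p-1}\cdot Y}{\beta^p\cdot Y}.
\]
After a Legendre transform, Donaldson's $J$-equation asks for a map $K\to L$ of constant divergence which takes each face to the corresponding face. Such a map is a calibration of $K$.

Lejmi--Sz\'ekelyhidi \cite{LS15} conjectured a Nakai--Moishezon type criterion for this equation. On toric manifolds it says that $\mu(G)<\mu(K)$ for all proper faces, and it was proved by Collins--Sz\'ekelyhidi \cite{CS17}. The general K\"ahler case is due to Chen \cite{Che21} and Song \cite{Son20}. For such pairs of polytopes, Theorem \ref{polytope} is therefore the non-strict counterpart of the theorem in \cite{CS17}. Theorem \ref{main} is its analogue for two arbitrary convex bodies, with projections in place of subvarieties. We do not use any result from K\"ahler geometry.

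\subsection{Contributions}
The new points are the criterion for arbitrary convex bodies and the proof of Theorem \ref{convex}. In the smooth case, Theorem \ref{convex} comes from the convexity of $M\mapsto\operatorname{tr}(M^{-1}N)$ on positive matrices. This argument is not available here, since the measures may be singular and smoothing $K$ and $L$ need not preserve admissibility.

We argue instead by induction on the dimension. Admissibility of hyperplane projections gives a sign to the second variation of $\cF_\la$ under perturbations supported in a hemisphere. We then glue $K$ to a large minimizing body by taking the maximum of the support functions. The result is a minimizing body that agrees with $K$ near a prescribed normal direction. This reduces Theorem \ref{convex} to the corresponding fact for minimizing bodies.

Several ingredients are known. Convex cones of subsolutions, gluing by maxima and induction on dimension are the tools of \cite{CS17,Che21}. The second variation argument is modelled on Bedford--Taylor theory, in the real form developed by Lagerberg \cite{Lag12}. Section \ref{Convexity of minimizers} follows the method of \cite{ACC05,CC06,CCMN08}, together with the concavity maximum principle of Korevaar \cite{Kor83} and its version for several solutions \cite{Sal15}. We give full proofs there because we need a non-symmetric $L$ and three different bodies.

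\subsection{Organization of the paper}
Section \ref{Preliminaries} collects facts on mixed area measures and minimizing sets. In Section \ref{Convexity of minimizers} we show that convex minimizers exist and that Minkowski combinations of minimizing bodies are minimizing. Theorems \ref{main} and \ref{convex} are proved in Section \ref{A criterion for convex bodies}. Section \ref{Polytopes and Cheeger sets} contains the proofs of Theorem \ref{polytope} and Corollary \ref{cheeger}, and an example.

%==============Section 2==========================
\section{Preliminaries}\label{Preliminaries}

\subsection{Mixed area measures}
Our reference is \cite[Chapters 4, 5 and 7]{Sch14}. The measure $S(K_1,\ldots,K_{n-1})$ is defined for nonempty compact convex sets. It is nonnegative, symmetric, translation invariant, Minkowski linear and weakly continuous in each argument. By linearity it extends to differences of support functions. It is related to the mixed volume by
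\[
nV(K_1,\ldots,K_n)=\int_{\S^{n-1}}h_{K_n}\,dS(K_1,\ldots,K_{n-1}).
\]
In particular, $P_L(K)=nV(K[n-1],L)$ for a convex body $K$. We use the following standard facts.

\begin{enumerate}
\item[(S1)] The restriction of $S(K_1,\ldots,K_{n-1})$ to an open set $\Omega\subset\S^{n-1}$ depends only on the functions $h_{K_i}|_\Omega$.

\item[(S2)] Let $M\subset E^\perp$ be compact and convex, and let $m=\dim E^\perp\leq n-2$. Then
\[
\binom{n-1}{m}S(K_1,\ldots,K_{n-1-m},M[m])=\vol_m(M)\,S^E(K_1|E,\ldots,K_{n-1-m}|E).
\]
A mixed area measure with more than $m$ entries equal to $M$ vanishes.

\item[(S3)] The mass of $S(K_1,\ldots,K_{n-1})$ at a point $u$ is the $(n-1)$-dimensional mixed volume of the faces of the $K_i$ in the direction $u$. For polytopes the measure is a finite sum of point masses.

\item[(S4)] Identify the hemisphere $\{u_n>0\}$ with $\R^{n-1}\times\{1\}$ by radial projection. Then $u_n\,S(K_1,\ldots,K_{n-1})$ becomes the mixed Monge--Amp\`ere measure
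\[
\MA\big(h_{K_1}(\cdot,1),\ldots,h_{K_{n-1}}(\cdot,1)\big).
\]
For smooth convex functions, $\MA$ is the mixed discriminant of the Hessians times Lebesgue measure. It is weakly continuous under locally uniform convergence of convex functions.

\item[(S5)] (Aleksandrov's lemma.) Let $K$ be a convex body and $\zeta\geq0$ a continuous function on $\S^{n-1}$. Set
\[
K^\e:=\{x \mid x\cdot u\leq h_K(u)-\e\zeta(u)\text{ for all }u\in\S^{n-1}\}.
\]
As $\e\to0^+$, we have $K^\e\to K$ and
\[
|K|-|K^\e|=\e\int\zeta\,dS(K[n-1])+o(\e).
\]
\end{enumerate}

We record two consequences. Let $C,K$ be convex bodies and put $K_t=(1-t)C+tK$. By multilinearity,
\begin{equation}\label{first variation}
\frac{d}{dt}\cF_\la(K_t)=-\int_{\S^{n-1}}(h_K-h_C)\,d\Phi_\la(K_t).
\end{equation}
Next let $E,M,m$ be as in (S2), with $m\geq1$, and put $p=n-1-m$. Since $(n-1)\binom{n-2}{m}=p\binom{n-1}{m}$, the measure $\Phi_\la(K+sM)$ is a polynomial in $s\geq0$ of the form
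\begin{equation}\label{leading term}
\Phi_\la(K+sM)=s^m\vol_m(M)\,\Phi_\la^E(K)+(\text{terms of lower degree in }s).
\end{equation}

\subsection{Minimizing sets}
The perimeter $P_L$ is lower semicontinuous in $L^1$, satisfies the coarea formula, and is submodular (see \cite{Mag12}). Hence
\begin{equation}\label{submodular}
\cF_\la(A\cup A')+\cF_\la(A\cap A')\leq\cF_\la(A)+\cF_\la(A').
\end{equation}
By a \emph{minimizer in $K$} we mean a minimizer among all measurable subsets of $K$. A minimizer of $\cF_\la$ in $K$ is clearly $\la$-minimizing.

\begin{lem}\label{basic}
\begin{enumerate}
\item A set is $\la$-minimizing if and only if it is $\la'$-minimizing for all $\la'>\la$.
\item Let $A\subset K$ be $\la$-minimizing, let $\la'>\la$, and let $C$ be a minimizer of $\cF_{\la'}$ in $K$. Then $|A\setminus C|=0$.
\item If $K$ is a $\la$-minimizing convex body and $M$ is a nonempty compact convex set, then $K+M$ is $\la$-minimizing.
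\item For $r>0$, the body $rL$ is $(n/r)$-minimizing.
\end{enumerate}
\end{lem}

\begin{proof}
For $A'\subset A$ we have
\begin{equation}\label{change of lambda}
\cF_{\la'}(A')-\cF_{\la'}(A)=\cF_\la(A')-\cF_\la(A)+(\la'-\la)|A\setminus A'|,
\end{equation}
which gives (1). In (2), the minimality of $C$ and \eqref{submodular} give $\cF_{\la'}(A\cap C)\leq\cF_{\la'}(A)$. Now apply \eqref{change of lambda} with $A'=A\cap C$.

For (3), note that \eqref{submodular} gives $\cF_\la(A\cup(K+x))\leq\cF_\la(A)$ for all $x$ and all bounded $A$. Let $A\subset K+M$ and let $(x_i)$ be dense in $M$. The sets $A\cup\bigcup_{i\leq k}(K+x_i)$ converge to $K+M$ in $L^1$. So $\cF_\la(K+M)\leq\cF_\la(A)$ by lower semicontinuity.

For (4), the vector field $x/r$ takes values in $L$ on $rL$. By the divergence theorem, $P_L(A)\geq(n/r)|A|$ for $A\subset rL$, with equality when $A=rL$.
\end{proof}

%==============Section 3==========================
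\section{Convexity of minimizers}\label{Convexity of minimizers}
The goal of this section is the following.

\begin{prop}\label{minimizers}
Let $\la>0$.
\begin{enumerate}
\item For every convex body $K$, the functional $\cF_\la$ has a minimizer in $K$ that is compact and convex, possibly empty.
\item If $K_0$ and $K_1$ are $\la$-minimizing convex bodies, then so is $(1-t)K_0+tK_1$ for all $t\in[0,1]$.
\end{enumerate}
\end{prop}

\subsection{A three-point inequality}
Let $W$ be a smooth function on $\R^n$ whose Hessian lies between two positive multiples of the identity. Let $g$ be a smooth convex function with $\nabla g$ and $D^2g$ bounded. We consider the equation
\begin{equation}\label{resolvent}
v-\Div\big(\nabla W(\nabla v)\big)=g\quad\text{on }\R^n.
\end{equation}

\begin{lem}\label{three points}
Equation \eqref{resolvent} has a smooth solution with $v\geq g$ and with $v-g$, $\nabla v$ and $D^2v$ bounded. Let $v,v_0,v_1$ be such solutions for data $g,g_0,g_1$, and let $t\in(0,1)$. Write $x_t=(1-t)x_0+tx_1$. If
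\begin{equation}\label{three point hypothesis}
g(x_t)\leq(1-t)g_0(x_0)+tg_1(x_1)\quad\text{for all }x_0,x_1\in\R^n,
\end{equation}
then the same inequality holds for $v,v_0,v_1$. In particular, $v$ is convex.
\end{lem}

\begin{proof}
On a large ball, minimize $\int\big(W(\nabla v)+\frac12(v-g)^2\big)$ with boundary values $g$. Since $g$ is convex, it is a subsolution of \eqref{resolvent}. The function $g+c$ is a supersolution, where $c=\sup\Div(\nabla W(\nabla g))$. Hence $g\leq v\leq g+c$.

So on each unit ball both the oscillation of $v$ and $\Div(\nabla W(\nabla v))$ are uniformly bounded. The interior De Giorgi--Nash estimate for the derivatives of $v$, followed by the Schauder estimate \cite{GT01}, bounds $\nabla v$ in $C^{1,\gamma}$. These bounds depend neither on the centre of the unit ball nor on the large ball. Letting the radius of the latter tend to infinity gives the solution.

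For the second statement, set
\[
\Psi(x_0,x_1):=v(x_t)-(1-t)v_0(x_0)-tv_1(x_1).
\]
This function is bounded above by \eqref{three point hypothesis}. Evaluate at a maximum point of $\Psi-\delta(|x_0|^2+|x_1|^2)$ and let $\delta\to0$. Then $\Psi\to\sup\Psi$, $\nabla\Psi\to0$ and $D^2\Psi\leq2\delta$.

The gradient condition says that $\nabla v(x_t)$, $\nabla v_0(x_0)$ and $\nabla v_1(x_1)$ differ by $o(1)$. The Hessian condition in the directions $(\xi,\xi)$ gives
\[
D^2v(x_t)-(1-t)D^2v_0(x_0)-tD^2v_1(x_1)\leq4\delta.
\]
We contract with $D^2W(\nabla v(x_t))$. Since all gradients and Hessians are bounded, the three equations yield
\[
(v-g)(x_t)-(1-t)(v_0-g_0)(x_0)-t(v_1-g_1)(x_1)\leq o(1).
\]
With \eqref{three point hypothesis}, this gives $\sup\Psi\leq0$. Taking $g_0=g_1=g$ and $v_0=v_1=v$ shows that $v$ is convex.
\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Proposition \ref{minimizers}]
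(1) For $j\geq1$, let $\rho_j$ be an even nonnegative mollifier supported in the ball of radius $j^{-2}$. Set
\[
W_j(\xi):=(h_L*\rho_j)(\xi)+\frac{|\xi|^2}{2j^2},\qquad g_j:=j\,\dist(\cdot,K)*\rho_j.
\]
Then $g_j$ is convex and $j$-Lipschitz, and
\[
j\dist(\cdot,K)\leq g_j\leq j\dist(\cdot,K)+j^{-1}.
\]
Let $v_j$ be the solution from Lemma \ref{three points}. It is convex and $v_j-g_j$ is bounded, so $|\nabla v_j|\leq j$.

Put $z_j:=\nabla W_j(\nabla v_j)$, so that $\Div z_j=v_j-g_j$. The gradient of $h_L*\rho_j$ takes values in $L$. Therefore $z_j$ takes values in $(1+c/j)L$, where from now on $c$ denotes constants independent of $j$. It follows that
\begin{equation}\label{calibration inequality}
\int_A(v_j-g_j)\leq(1+c/j)P_L(A)
\end{equation}
for every bounded set $A$ of finite perimeter. The convexity of $W_j$ also gives
\begin{equation}\label{almost equality}
z_j\cdot\nabla v_j\geq W_j(\nabla v_j)-W_j(0)\geq h_L(\nabla v_j)-cj^{-2}.
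\end{equation}

The sets $U_j(s):=\{v_j<s\}$ are convex and lie within distance $s/j$ of $K$. Integrate \eqref{almost equality} over $\{\la<v_j<\la+1/j\}$. By the coarea formula and the divergence theorem,
\[
\int_\la^{\la+1/j}P_L(U_j(s))\,ds\leq\int_\la^{\la+1/j}\int_{U_j(s)}(v_j-g_j)\,dx\,ds+cj^{-2}.
\]
So there is $s_j\in(\la,\la+1/j)$ such that $U_j:=U_j(s_j)$ satisfies
\[
P_L(U_j)\leq\int_{U_j}(v_j-g_j)+c/j.
\]

Let $A\subset K$ have finite perimeter. We use $g_j\geq0$, the definition of $U_j$, and then \eqref{calibration inequality} together with $g_j\leq1/j$ on $K$. This gives
\[
\begin{aligned}
P_L(U_j)-s_j|U_j|&\leq\int_{U_j}(v_j-s_j)+c/j\leq\int_A(v_j-s_j)+c/j\\
&\leq(1+c/j)P_L(A)-s_j|A|+c/j.
\end{aligned}
\]
After passing to a subsequence, either all $U_j$ are empty or their closures converge in the Hausdorff sense to a compact convex set. Call the limit $C$. Then $C\subset K$ and $U_j\to C$ in $L^1$. Lower semicontinuity gives $\cF_\la(C)\leq\cF_\la(A)$, which proves (1).

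(2) Let $t\in(0,1)$, put $K=(1-t)K_0+tK_1$, and fix $\la<\la_1<\la_2$. The distance functions to $K,K_0,K_1$ satisfy \eqref{three point hypothesis}, and so do their mollifications. We carry out the construction in (1) for $K_0$ and $K_1$ with parameter $\la_1$, and for $K$ with parameter $\la_2$. This gives sets $U_j^0$, $U_j^1$ and $U_j$. For large $j$, Lemma \ref{three points} shows that
\[
(1-t)U_j^0+tU_j^1\subset U_j.
\]
By Lemma \ref{basic} (2), every limit of $U_j^i$ has full measure in $K_i$. Being compact and convex, it equals $K_i$. Hence every limit of $U_j$ equals $K$, and $K$ is $\la_2$-minimizing. Since $\la_2>\la$ was arbitrary, Lemma \ref{basic} (1) completes the proof.
\end{proof}

%==============Section 4==========================
\section{A criterion for convex bodies}\label{A criterion for convex bodies}

\subsection{Minimality implies admissibility}
\begin{prop}\label{necessity}
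A $\la$-minimizing convex body $K$ is $\la$-admissible and satisfies $\la_K\leq\la$.
\end{prop}

\begin{proof}
Comparison with the empty set gives $\la_K\leq\la$. Let $\zeta$ and $K^\e$ be as in (S5). On the sphere we have $h_K-h_{K^\e}\geq\e\zeta$, and so
\[
\begin{aligned}
P_L(K)-P_L(K^\e)&=\sum_{i=0}^{n-2}\int(h_K-h_{K^\e})\,dS(K[i],K^\e[n-2-i],L)\\
&\geq\e(n-1)\int\zeta\,dS(K[n-2],L)+o(\e).
\end{aligned}
\]
By minimality, the left side is at most $\la(|K|-|K^\e|)$. With (S5) we obtain $\int\zeta\,d\Phi_\la(K)\geq0$. Thus $\Phi_\la(K)\geq0$.

Now let $E$ be a proper subspace of dimension at least two, and let $M$ be the unit ball of $E^\perp$. By Lemma \ref{basic} (3), the body $K+sM$ is $\la$-minimizing for all $s>0$. Hence $\Phi_\la(K+sM)\geq0$. Letting $s\to\infty$ in \eqref{leading term} gives $\Phi^E_\la(K)\geq0$.
\end{proof}

\subsection{The second variation}
Let $n\geq3$. For a convex body $K$ and a difference of support functions $\psi$, the derivative of $\Phi_\la$ at $K$ in the direction $\psi$ is the signed measure
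\[
\cL_K\psi:=(n-1)\big(\la\,S(\psi,K[n-2])-(n-2)\,S(\psi,K[n-3],L)\big).
\]

\begin{lem}\label{second variation}
Assume that $\Phi_\la^E(K)\geq0$ for all hyperplanes $E$. If the support of $\psi|_{\S^{n-1}}$ is contained in an open hemisphere, then
\[
\int_{\S^{n-1}}\psi\,d(\cL_K\psi)\leq0.
\]
\end{lem}

\begin{proof}
We may assume that the hemisphere is $\{u_n>0\}$. Put $d=n-1$, $a=h_K(\cdot,1)$ and $f=h_L(\cdot,1)$. For a difference $\chi$ of convex functions on $\R^d$, define
\[
T\chi:=d\big(\la\MA(\chi,a[d-1])-(d-1)\MA(\chi,a[d-2],f)\big).
\]
By (S4), the integral in the statement equals $\int\chi\,T\chi$ for the compactly supported function $\chi=\psi(\cdot,1)$.

Let $\Theta=(\Theta^{ik})$ be the symmetric matrix of Radon measures given by $\Theta^{ik}=T(x_ix_k/2)$. For smooth $\chi$ we claim that
\begin{equation}\label{divergence form}
T\chi=\sum_{i,k}\Theta^{ik}\p_i\p_k\chi,\qquad\sum_i\p_i\Theta^{ik}=0.
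\end{equation}
If $a$ and $f$ are smooth, this is the polarized form of the fact that the cofactor matrix of a Hessian is divergence free. In general it follows by mollifying $a$ and $f$ and using weak continuity.

We next show that $\Theta$ is positive semidefinite. If $I$ is a segment and $E$ is the hyperplane orthogonal to it, then \eqref{leading term} with $m=1$ gives
\[
\cL_Kh_I=\vol_1(I)\,\Phi_\la^E(K)\geq0.
\]
For $e\in\R^d\setminus\{0\}$ and $s\in\R$, the function $|x\cdot e-s|$ is of the form $h_I(x,1)$. Hence $T|x\cdot e-s|\geq0$. On the set $\{|x\cdot e|<r\}$ we have
\[
\int_{-r}^r|x\cdot e-s|\,ds=(x\cdot e)^2+r^2.
\]
Approximating this integral by Riemann sums and letting $r\to\infty$, we get
\[
\sum_{i,k}\Theta^{ik}e_ie_k=\tfrac12\,T\big((x\cdot e)^2\big)\geq0.
\]

Now let $\chi=\psi(\cdot,1)$ and let $\chi_\e$ be its mollifications. By \eqref{divergence form},
\[
\int\chi_\e\,T\chi_\e=-\sum_{i,k}\int\p_i\chi_\e\,\p_k\chi_\e\,d\Theta^{ik}\leq0.
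\]
The functions $\chi_\e$ converge uniformly and have supports in a fixed compact set. Each is a difference of two convex functions, and these converge locally uniformly. So the measures $T\chi_\e$ have locally bounded variation and converge weakly to $T\chi$. Letting $\e\to0$ proves the lemma.
\end{proof}

\subsection{Gluing and induction on the dimension}
The next lemma says that, locally in the normal direction, every admissible body is a minimizing body.

\begin{lem}\label{gluing}
Let $n\geq3$, and assume that Theorem \ref{convex} holds in dimension $n-1$ for every Wulff shape. Let $K\subset\R^n$ be $\la$-admissible and $u_0\in\S^{n-1}$. Then there is a $\la$-minimizing convex body $\widetilde K$ with $h_{\widetilde K}=h_K$ near $u_0$.
\end{lem}

\begin{proof}
\noindent\textbf{Step 1.} Fix $r>n/\la$ and let $B$ be the unit ball. For $s,\tau>0$, set
\[
R:=rL+sB-(s+\tau)u_0.
\]
By Lemma \ref{basic} (3) and (4), this body is $(n/r)$-minimizing. On the sphere,
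\[
h_R(u)=rh_L(u)+s(1-u\cdot u_0)-\tau\,u\cdot u_0.
\]
Choose $\tau$ so large that $h_R(u_0)<h_K(u_0)$. Then choose $s$ so large that $h_R(u)>h_K(u)$ whenever $u\cdot u_0\leq1/2$. The open set
\[
\Omega:=\{u\in\S^{n-1}\mid h_K(u)>h_R(u)\}
\]
contains $u_0$, and its closure lies in an open hemisphere. Put $\widetilde K:=\conv(K\cup R)$. Its support function is $\max(h_K,h_R)$, which equals $h_K$ on $\Omega$. It remains to prove that $\widetilde K$ is $\la$-minimizing.

\medskip
\noindent\textbf{Step 2.} Let $C$ be a compact convex minimizer of $\cF_\la$ in $\widetilde K$, as given by Proposition \ref{minimizers} (1). Since $n/r<\la$, Lemma \ref{basic} (2) shows that $R\subset C$. In particular $C$ is a convex body, and it is $\la$-admissible by Proposition \ref{necessity}. The function
\[
\psi:=h_{\widetilde K}-h_C\geq0
\]
vanishes on $\S^{n-1}\setminus\Omega$, because $h_R\leq h_C\leq h_{\widetilde K}=h_R$ there.

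\medskip
\noindent\textbf{Step 3.} For $t\in[0,1]$, set
\[
\widetilde K_t:=(1-t)C+t\widetilde K,\qquad K_t:=(1-t)C+tK,\qquad q(t):=\cF_\la(\widetilde K_t).
\]
The support functions of $\widetilde K_t$ and $K_t$ agree on $\Omega$, and $\psi$ vanishes outside $\Omega$. So \eqref{first variation} and (S1) give
\[
q'(t)=-\int\psi\,d\Phi_\la(K_t),\qquad
q''(t)=-\int\psi\,d(\cL_{\widetilde K_t}\psi)=-\int\psi\,d(\cL_{K_t}\psi).
\]
Let $E$ be a hyperplane. The bodies $C|E$ and $K|E$ are $\la$-admissible for the Wulff shape $L|E$. By the assumption in dimension $n-1$, so is $K_t|E$. Thus $\Phi_\la^E(K_t)\geq0$, and Lemma \ref{second variation} gives $q''\geq0$.

Moreover $q'(1)=-\int\psi\,d\Phi_\la(K)\leq0$. Hence $q$ is nonincreasing, and $\cF_\la(\widetilde K)\leq\cF_\la(C)$. Since $C$ is a minimizer in $\widetilde K$, the body $\widetilde K$ is $\la$-minimizing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
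We use induction on $n$, for all Wulff shapes at once. If $n=2$, then $\Phi_\la(K)=\la S(K)-S(L)$ is affine in $K$ and the statement is clear.

Let $n\geq3$ and $K_t=(1-t)K_0+tK_1$. Projections commute with Minkowski combinations. So the induction hypothesis gives $\Phi_\la^E(K_t)\geq0$ for all proper subspaces $E$ of dimension at least two.

Fix $u_0\in\S^{n-1}$ and apply Lemma \ref{gluing} to $K_0$ and $K_1$. We obtain $\la$-minimizing bodies $\widetilde K_0$ and $\widetilde K_1$. The body $\widetilde K_t:=(1-t)\widetilde K_0+t\widetilde K_1$ is $\la$-minimizing by Proposition \ref{minimizers} (2). Hence $\Phi_\la(\widetilde K_t)\geq0$ by Proposition \ref{necessity}. By (S1), this measure equals $\Phi_\la(K_t)$ near $u_0$. As $u_0$ is arbitrary, $\Phi_\la(K_t)\geq0$.
\end{proof}

\subsection{Admissibility implies minimality}
\begin{proof}[Proof of Theorem \ref{main}]
One direction is Proposition \ref{necessity}. Conversely, assume that $K$ is $\la$-admissible and that $\la\geq\la_K$. Fix $\la'>\la$. Then $K$ is also $\la'$-admissible, and $\cF_{\la'}(K)<0$.

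Let $C$ be a compact convex minimizer of $\cF_{\la'}$ in $K$. Since $\cF_{\la'}(C)<0$, it has positive volume. So $C$ is a convex body, and it is $\la'$-admissible by Proposition \ref{necessity}. By Theorem \ref{convex}, each $K_t=(1-t)C+tK$ is $\la'$-admissible. As $h_K\geq h_C$, formula \eqref{first variation} gives
\[
\cF_{\la'}(K)-\cF_{\la'}(C)=-\int_0^1\int_{\S^{n-1}}(h_K-h_C)\,d\Phi_{\la'}(K_t)\,dt\leq0.
\]
Thus $K$ is $\la'$-minimizing for every $\la'>\la$. By Lemma \ref{basic} (1), it is $\la$-minimizing.
\end{proof}

%==============Section 5==========================
\section{Polytopes and Cheeger sets}\label{Polytopes and Cheeger sets}

\subsection{A finite criterion for polytopes}
\begin{proof}[Proof of Theorem \ref{polytope}]
By Theorem \ref{main} and the equality $\mu(K)=\la_K$, it suffices to prove the following claim. The polytope $K$ is $\la$-admissible if and only if $L$ is compatible with $K$ and $\mu(G)\leq\la$ for all faces with $1\leq\dim G\leq n-1$. We use the formula
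\[
\mu(G)=\frac{p\,V_p(G[p-1],L_G)}{\vol_p(G)},
\]
where $p=\dim G$ and $V_p$ is the mixed volume in the direction space of $G$.

Suppose that $K$ is $\la$-admissible. In a plane, the area measure of a convex body is $h''+h$, where $h$ is the support function as a function of the angle. So for $\dim E=2$, the inequality $\Phi_\la^E(K)\geq0$ says that $\la h_K-h_L$ is convex on $E$. Any two points lie in such a plane, so this function is convex on $\R^n$. On a normal cone of $K$, the convex functions $h_L$ and $\la h_K-h_L$ have a linear sum. Hence both are linear there, and $L$ is compatible with $K$.

Now let $G$ be a face of dimension $p$ with $1\leq p\leq n-1$. Take a unit vector $u$ in the relative interior of its normal cone, and let $E$ be spanned by $u$ and $G-G$. By (S3),
\[
0\leq\Phi_\la^E(K)(\{u\})=\vol_p(G)\,(\la-\mu(G)).
\]

For the converse, let $\dim E=p+1\geq2$. By (S2), the measure $\Phi_\la^E(K)$ depends weakly continuously on $E$. We may therefore assume that $E$ is in general position with respect to the linear spans of all normal cones of $K$. Then for each unit vector $u\in E$, the face $G$ of $K$ in the direction $u$ has dimension at most $p$. By (S3), the measure $\Phi_\la^E(K)$ is a sum of point masses, and its mass at $u$ is
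\[
\la\vol_p(G|E)-p\,V_p\big((G|E)[p-1],L_G|E\big).
\]
If $\dim(G|E)<p$, both terms vanish, because $L_G$ is parallel to $G$. Otherwise $\dim G=p$ and the projection is injective on the direction space of $G$. It then multiplies all mixed volumes in that space by the same positive factor. So the mass is a positive multiple of $\la-\mu(G)\geq0$.
\end{proof}

The following example shows that the single inequality $\Phi_{\la_K}(K)\geq0$, which is the direct analogue of the Euclidean condition, does not suffice.

\begin{ex}\label{roof}
Let $\Pi\subset\R^3$ be the pyramid with base $[-1,1]^2\times\{0\}$ and apex $(0,0,1)$. Let $I$ be the segment from $0$ to $(1,0,0)$. For $\delta>0$, set
\[
K:=\Pi+\delta I,\qquad L:=\Pi+4\delta I,
\]
and translate $L$ so that it contains $0$ in its interior. These polytopes have the same normal fan. Each has five facets, which converge to those of $\Pi$ up to translation as $\delta\to0$. Hence $\mu(K)\to3$, while $\mu(G)\to2$ for each facet $G$. So $\Phi_{\la_K}(K)\geq0$ for small $\delta$.

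However, the top edge of $K$ has length $\delta$ and that of $L$ has length $4\delta$. Its slope is $4>\mu(K)$. By Theorem \ref{polytope}, $K$ is not calibrable.
\end{ex}

\subsection{The maximal Cheeger set}
\begin{proof}[Proof of Corollary \ref{cheeger}]
If $\la<c_L(K)$, no convex body $C\subset K$ has $\la_C\leq\la$. So let $\la\geq c_L(K)$, and let $C_j$ be a compact convex minimizer of $\cF_{\la+1/j}$ in $K$. The minimum is negative, so $|C_j|>0$ and $P_L(C_j)\leq(\la+1)|C_j|$. The isoperimetric inequality then bounds $|C_j|$ away from zero.

A subsequence of $C_j$ therefore converges to a convex body $C$. By lower semicontinuity, $C$ is a minimizer of $\cF_\la$ in $K$. By Lemma \ref{basic} (2), each $C_j$ contains every $\la$-minimizing subset of $K$ up to a null set, and hence so does $C$. In particular, $C$ is the maximal minimizer, and it is the largest $\la$-minimizing convex body in $K$. By Theorem \ref{main}, these bodies are exactly the $\la$-admissible bodies $C'\subset K$ with $\la_{C'}\leq\la$.
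\end{proof}

%==============References==========================
\end{document}
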